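# Breakdown of the Stokes-Einstein relation in the East model in the limit of infinite dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the persistence time $\tau$ and the probe diffusion constant $D$ of the $d$-dimensional East model as $d\to\infty$, with excitation concentration $c=d^{-\alpha}$. Matching variational bounds show that transport decoupling survives this limit. For a probe with unit hopping rate per bond, $dD\tau$ converges to an explicit staircase that grows linearly with the number $m=\lceil\log_2\alpha\rceil$ of levels in the dynamical hierarchy. For a probe making one attempt per unit time, a fractional Stokes-Einstein relation $D\propto\tau^{-1+\omega}$ with $\omega=1/(m+1)$ holds in explicit temperature windows, across which $D\tau$ increases by a factor of order $\sqrt d$.

## I. Introduction

The East model [1,2] is a minimal description of a fragile glass former. Its thermodynamics is trivial, but a directed facilitation rule produces hierarchical, super-Arrhenius relaxation [3]. A probe placed in it violates the Stokes-Einstein relation (SER), $D\propto\tau^{-1}$ [4].

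Whether such decoupling persists in high dimension is a test of theories of the glass transition. Mean-field approaches predict an upper critical dimension of eight [5], and hard-sphere simulations are compatible with a recovery of the SER there [6]. For the East model, Kim, Thorpe, Garrahan, Chandler and Jung [7] found decoupling in simulations up to $d=10$. Their fitted exponent $\omega$ decreases with $d$, and they conjectured that the upper critical dimension is infinite.

The rigorous literature concerns $c\to0$ at fixed $d$. For $d=1$, Blondel [8] proved that the product of $D$ and the relaxation time lies between two powers of $c$ (see also [9]). Chleboun, Faggionato and Martinelli [10] found the leading behavior of the logarithm of the relaxation time in every dimension. These results, reviewed in [11], do not say whether decoupling disappears as $d$ grows.

Here we answer that question by solving the model at large $d$. We obtain $\tau$ and $D$ with exact prefactors, and prove that the SER is not restored. Three earlier ideas enter the proofs: the recursive midpoint path [3,12], the removal of excitations in order of increasing gap [10,13], and averaging over facilitating sites in a Poincaré inequality [14].

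Section II defines the model and Sec. III states the results. Sections IV and V prove the lower and upper bounds on the rates. Section VI relates them to simulations.

## II. Model and variational principles

Each site $x\in\mathbb Z^d$ carries $n_x\in\{0,1\}$, and $\eta$ is the set of excited sites, $n_x=1$. The *parents* of $x$ are the sites $x-e_i$. We set $\chi_x=1$ if some parent is excited and $\chi_x=0$ otherwise. A site flips up at rate $e^{-1/T}\chi_x$ and down at rate $\chi_x$. In equilibrium, denoted $\langle\cdot\rangle$, sites are independently excited with probability $c=(1+e^{1/T})^{-1}$.

The probe hops at rate $\nu$ across each bond whose two ends are excited, without affecting $\eta$. The choice $\nu=1$ is that of [8,9]. The choice $\nu=1/(2d)$ is the continuous-time version of the rule simulated in [7]. As in [7], $D=\lim_{t\to\infty}\langle|\Delta x(t)|^2\rangle/2dt$, and $\tau$ is the mean time until the first flip at the origin. We write $\tau_{\rm rel}$ for the inverse spectral gap.

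With $\nabla_yf=f(\eta\cup y)-f(\eta\setminus y)$, the Dirichlet form is
$$\mathcal E(f)=c\sum_y\langle\chi_y|\nabla_yf|^2\rangle .$$
For an $\mathbb R^d$-valued $f$, put $F_z(\eta)=z+f(\eta-z)$ and
$$\mathcal J(f)=\sum_{i=1}^d\langle n_0n_{-e_i}|F_0-F_{-e_i}|^2\rangle .$$
We use three variational principles, each over local functions:
$$\tau_{\rm rel}=\sup_f\frac{\operatorname{Var}f}{\mathcal E(f)},\qquad \tau_+=\sup_{h=0\text{ if }n_0=1}\frac{\langle h\rangle^2}{\mathcal E(h)},\qquad dD=\inf_f\,[\mathcal E(f)+\nu\mathcal J(f)].\tag{1}$$
The second is the Dirichlet principle for the mean hitting time $\tau_+$ of $\{n_0=1\}$ [15]. The third is Lemma 4.1 of [8], summed over coordinates. Its proof is unchanged when either set of rates is multiplied by a constant.

The history of $\chi_0$ is independent of $n_0$, and down flips are faster than up flips. Hence $\tau_+\le\tau\le\tau_+/(1-c)$, and it suffices to compute $\tau_+$.

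## III. Dimensional dependence of transport decoupling

Fix an integer $m\ge1$ and a number $\alpha$ with $2^{m-1}<\alpha<2^m$. Let $c=d^{-\alpha}$ and $d\to\infty$. All constants may depend on $\alpha$. We write $\sim$ when a ratio tends to one, and $\asymp$ when it is bounded above and below. Set
$$r=2^{m-1},\qquad k=2^m-1,\qquad \beta=\alpha-r,$$
so that $cd^{r}=d^{-\beta}\to0$ and $cd^{2r}\to\infty$. Define
$$W=c^{m+1}\mathcal N,\qquad \mathcal N=\frac{d!}{(d-k)!\prod_{j=0}^{m-1}(2^j)!},\qquad R=\frac1\nu+2+\sum_{j=1}^{m-1}\frac1{2^j-1}.$$

**Theorem 1.** *The persistence and relaxation times satisfy*
$$\tau\sim\frac mW\sim\frac mc\prod_{j=0}^{m-1}\frac{(2^j)!}{c\,d^{2^j}},\qquad \tau_{\rm rel}\asymp\frac{1}{dW}.$$

**Theorem 2.** *Let $1/(2d)\le\nu\le1$. Then $dD\ge(1-o(1))W/R$. If $m=1$ or $\nu d^\beta\to\infty$, then*
$$dD\sim\frac WR,\qquad\text{and hence}\qquad dD\tau\sim\frac mR .$$

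**Theorem 3.** *Let $\nu=1/(2d)$, $m\ge2$ and $0<\beta\le1$. Then*
$$d^2D\tau\asymp d^{\min(\beta,\,1-\beta)}.$$

For $\nu=1$, Theorem 2 covers every $\alpha>1$ that is not a power of two:

| $\alpha$ | $(1,2)$ | $(2,4)$ | $(4,8)$ | $(8,16)$ | large $m$ |
|---|---|---|---|---|---|
| $\lim dD\tau$ | $1/3$ | $1/2$ | $9/13$ | $42/47$ | $\approx m/4.607$ |

The limiting Stokes-Einstein product is thus unbounded on cooling.

For $\nu=1/(2d)$, Theorems 2 and 3 together cover the same values of $\alpha$. If $m=1$ or $\beta>1$, then $2d^2D\tau\to m$. If $m\ge2$ and $0<\beta<1/2$, then $D\asymp c^md^{r-3}$ while $\tau\asymp c^{-m-1}d^{-k}$. Up to a temperature-independent power of $d$, this is the fractional SER
$$D\propto\tau^{-1+\omega},\qquad\omega=\frac1{m+1}.$$
For $1/2<\beta<1$ the exponent is $\omega=-1/(m+1)$. In particular, $D\tau$ at $\alpha=5/2$ exceeds its value at $\alpha=3/2$ by a factor of order $\sqrt d$.

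The formulas have an electrical interpretation, which guides the proofs. An excitation reaches the origin through $m$ stages, each with the same conductance $W$, so the resistance is $m/W$. For the probe, stage $j\ge1$ serves $2^j-1$ possible directions of displacement in parallel. Its resistance is reduced by that factor, and the sum over stages stays bounded.

## IV. Relaxation pathways and lower bounds on the rates

### A. Chains and ladders

Distances between sites are $\ell^1$ distances, and $x<y$ is the coordinatewise order. The sets counted below have size bounded in terms of $m$. A set is *connected* if it is connected through distances at most $r$.

Let $\ell(Z)$ be the sum over coordinates of the extent of $Z$. It bounds the diameter of $Z$, and adding a site at distance $g$ raises it by at most $g$. If $Z$ and $Z'$ meet, then
$$\ell(Z\cup Z')\le\ell(Z)+\ell(Z')-\ell(Z\cap Z').\tag{2}$$
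There are $O(d^L)$ sets with $\ell(Z\cup0)\le L$. Give $Z$ the *weight* $c^{|Z|}$. The sets with $|Z|=m+1+t$ and $\ell(Z\cup0)\le k+tr-s$ then have total weight
$$O(Wd^{-\beta t-s}).\tag{3}$$

A *chain* is a set $U_0=\{0=a_0>a_1>\dots>a_m\}$ in which $a_j-a_{j+1}$ is a sum of $2^j$ unit vectors, all $k$ unit vectors being distinct. There are $\mathcal N$ chains. The *tails* of a chain are $U_j=\{a_j,\dots,a_m\}$. An overbar denotes the uniform average over chains, and $\|\cdot\|_*$ the corresponding root mean square.

A *0-ladder* is a marked site together with one of its parents. A *$(j+1)$-ladder* is obtained from a $j$-ladder by adding a site at distance $2^j$ above its top (choice A) or below its bottom (choice B). A $j$-ladder has $j+2$ sites and length $2^j$. Its *type* is its sequence of choices, which can be read from the binary expansion of the distance between the mark and the top.

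Between $a_{j+1}$ and $a_j$ there are $\Lambda_j$ ladders of each of the $2^j$ types, where
$$\Lambda_j=\frac{(2^j)!}{\prod_{i<j}(2^i)!},\qquad \#\{\text{tails }U_j\}=\frac{2^j\mathcal N}{\Lambda_j}.\tag{4}$$
If $Z$ is such a ladder, we call the marked set $U_j\cup Z$ a *saddle of class $j$*. It has $m+1$ sites and determines $j$, $U_j$ and $Z$.

### B. Conditional averages

Write $n_S=\prod_{x\in S}n_x$ and $f[S]=\langle f\mid n_S=1\rangle$.

**Lemma 1.** *Fix $y$ and $p$. Let $S$ range over the $p$-element sets with $y\notin S$ and $S\cup y$ connected. For any coefficients $b_S$ and any function $h$,*
$$\Big\langle\Big(\sum_Sb_Sn_S\Big)^2\Big\rangle\le(1+o(1))c^p\sum_Sb_S^2,\qquad c^p\sum_S|h[S]|^2\le(1+o(1))\langle|h|^2\rangle .$$

*Proof.* We have $\langle n_Sn_{S'}\rangle=c^pc^{|S'\setminus S|}$. Given $S$, there are $O(d^{ri})$ sets $S'$ with $i$ new sites. Every row of this symmetric matrix therefore sums to $c^p(1+O(d^{-\beta}))$. This proves the first inequality, and the second is its dual. ∎

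A *step* is a pair $(S,y)$ such that $y\notin S$, $S$ contains a parent of $y$, and $S\cup y$ is connected. Its increment is
$$\delta f=f[S\cup y]-f[S]=(1-c)(\chi_y\nabla_yf)[S].$$
Lemma 1 gives, for each $p$,
$$c^{p+1}\sum_{\text{steps with }|S|=p}|\delta f|^2\le(1+o(1))\,\mathcal E(f).\tag{5}$$
A saddle with mark $y$ defines a step with $|S|=m$. Let $E_j=c^{m+1}\sum|\delta f|^2$, summed over saddles of class $j$.

**Lemma 2.** *Let $U$ be connected and $a\in U$. Let $b-a$ be a sum of $2^j\le r$ distinct unit vectors, and suppose $U$ has no site $x$ with $a<x\le b$. There is a random path of $3^j$ steps from $U$ to $U\cup b$, flipping only such sites, with $|S|\le|U|+j$. Equality holds for exactly one step of each ladder type. For that step $S\cup y=U\cup Z$, where $Z$ is a uniform ladder of that type from $a$ to $b$, marked at $y$. The direction of traversal depends only on the type.*

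*Proof.* For $j=0$, add $b$. Otherwise choose a midpoint $a'$ uniformly. Use the path of order $j-1$ three times: add $a'$ from $a$, add $b$ from $a'$, and remove $a'$ by the reversed path from $a$. The first leg never attains equality. The second produces the types ending in B, and the third those ending in A. ∎

Apply this path from $U_{j+1}$ to $U_j$, and average the telescoping sum of increments. The saddles contribute $\Lambda_j^{-1}\sum_Z\pm\,\delta f$. By Cauchy-Schwarz and (4), the mean square of this contribution is at most $E_j/W$.

All other steps have $|S|<m$. Each serves boundedly many tails, because its lowest site is $a_m$. Equation (5) therefore yields
$$\sqrt W\,\big\|f[U_j]-f[U_{j+1}]\big\|_*\le\sqrt{E_j}+O\big(\sqrt{c\,\mathcal E(f)}\big).\tag{6}$$

### C. Relaxation time

Order sites by their height $\sum_ix_i$, and lexicographically within each height. Expand $f=\sum_A\hat f(A)\phi_A$ in the orthonormal basis $\phi_A=\prod_{x\in A}(n_x-c)/\sqrt{c(1-c)}$. Let $\Pi_x$ project onto those $\phi_A$ whose first site is $x$, so that $\operatorname{Var}f=\sum_x\|\Pi_xf\|^2$. Let $f_S$ be $f$ with the sites of $S$ set to 1.

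For each $x$, let $b$ range over the $\binom d{2r}$ sites for which $x-b$ is a sum of $2r$ distinct unit vectors. The function $\Pi_x(f_{\{b\}}-f)$ has coefficients $\sqrt{(1-c)/c}\,\hat f(A\cup b)$. The set $A\cup b$ determines $b$ and $x$ as its first two sites. Hence
$$c\sum_{x,b}\|\Pi_x(f_{\{b\}}-f)\|^2\le\operatorname{Var}f .$$
Since $cd^{2r}\to\infty$, it follows that
$$\operatorname{Var}f\le Cd^{-2r}\sum_{x,b}\|\Pi_xf_{\{b\}}\|^2.\tag{7}$$

Choose $b=b_m<\dots<b_0<x$, with $b_j$ at distance $2^j$ from $x$. Lemma 2 gives a path from $\{b\}$ to $S_*=\{b_0,\dots,b_m\}$ whose steps have $|S|\le m$. Along it,
$$\|\Pi_xf_{\{b\}}\|^2\le C\sum_{\text{steps}}\|\Pi_x(\chi_y\nabla_yf)_S\|^2+C\|\Pi_xf_{S_*}\|^2 .$$
Each $S$, and also $S_*$, determines $b$ as its lowest site.

Let $H$ be the height of $x$, and let $M_H$ average over the sites of height below $H$. Since $b_0$ is a parent of $x$,
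$$\|\Pi_xf_{S_*}\|^2\le c\,\|M_H(\chi_x\nabla_xf)_{S_*}\|^2 .$$
For any function $h$, orthogonality gives
$$\sum_{x\text{ at height }H}\|\Pi_xh_S\|^2\le\|M_Hh_S\|^2 .$$
For given $y$, only boundedly many heights $H$ occur. Apply Lemma 1 with the sites of height at least $H$ held fixed, and then average over those sites. The sum in (7) is then at most $Cc^{-m-1}\mathcal E(f)$. Thus
$$\tau_{\rm rel}\le\frac{C}{c^{m+1}d^{2r}}\asymp\frac1{dW}.\tag{8}$$

Since $c\sum_a|f[\{a\}]-\langle f\rangle|^2\le\operatorname{Var}f$ and $cd^{k+1}\to\infty$, we also obtain
$$\big\|f[U_m]-\langle f\rangle\big\|_*^2\le\frac{\operatorname{Var}f}{c\binom dk}=o\big(\mathcal E(f)/W\big).\tag{9}$$

### D. Persistence time

If $h=0$ whenever $n_0=1$, then $h[U_0]=0$. Equations (6), (9) and (5) give
$$\sqrt W\,|\langle h\rangle|\le\sum_{j=0}^{m-1}\sqrt{E_j}+o\big(\sqrt{\mathcal E(h)}\big)\le(1+o(1))\sqrt{m\,\mathcal E(h)} .$$
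By (1), $\tau\le(1+o(1))m/W$.

### E. Diffusion constant

We may assume $\langle f\rangle=0$. Put $Q=\mathcal E(f)+\nu\mathcal J(f)$. For a chain, let $e=-a_1$ and
$$v_j=f[U_j]\quad(0\le j\le m),\qquad v_{-1}=F_{a_1}[U_0],\qquad v_{-2}=F_{a_1}[U_1]=-e+f[U_1+e].$$
The last two vectors correspond to the probe hopping to $a_1$ and the origin then flipping down.

For fixed $a_1$, apply Lemma 1 with $y=0$ to $n_{a_1}(F_0-F_{a_1})_{\{0\}}$. Summing over $a_1$ gives
$$W\|v_0-v_{-1}\|_*^2\le(1+o(1))\,\mathcal J(f).$$
The quantity $E_{-1}=W\|v_{-1}-v_{-2}\|_*^2$ is a sum over the steps $(U_1+e,e)$. These flip a site above the origin, so they differ from all saddles. By (5),
$$\sum_{j=-1}^{m-1}E_j\le(1+o(1))\,\mathcal E(f).$$

For $1\le j<m$, given $U_j$, the vector $e$ is uniform over $2^j-1$ directions. Its conditional mean therefore has norm $(2^j-1)^{-1/2}$. Telescoping, and using (6), (9) and Cauchy-Schwarz, we find
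$$\begin{aligned}\sqrt W\,|\overline{e\cdot v_{-2}}|&\le\sum_{j=1}^{m-1}\sqrt{\frac{E_j}{2^j-1}}+\sqrt{E_0}+\sqrt{E_{-1}}+(1+o(1))\sqrt{\mathcal J}+o(\sqrt{\mathcal E})\\&\le(1+o(1))\sqrt{RQ}.\end{aligned}$$
The same estimates give $\|v_{-2}\|_*=O(\sqrt{RQ/W})$.

On the other hand, given $U_1+e$, the vector $e$ is uniform over $d-k+1$ directions. Hence
$$|\overline{e\cdot v_{-2}}|\ge1-O(d^{-1/2})(1+\|v_{-2}\|_*).$$
Together these bounds give $Q\ge(1-o(1))W/R$, the lower bound in Theorem 2.

For $m\ge2$, repeat the argument with chains having one level fewer. Their total weight is $W'\asymp c^md^{r-1}\asymp Wd^\beta$. Only (9) changes. By (8), it becomes
$$\|v_{m-1}\|_*^2\le\frac{\operatorname{Var}f}{c\binom d{r-1}}=O(d^\beta Q/W).$$
Therefore $1\le C\sqrt{Q/(\nu W')}+C\sqrt{d^\beta Q/W}$, that is,
$$dD\ge C^{-1}W\min(\nu d^\beta,d^{-\beta}).\tag{10}$$

## V. Bottlenecks and upper bounds on the rates

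### A. Coarse graining

Say that $x'$ *covers* $x$ at stage $j$ if $x'<x$ and their distance is at most $2^j$. For a set $\xi$, define two rules:

- $A_j(\xi)$ consists of the sites of $\xi$ not covered by a site of $\xi$.
- $B_j(\xi)$ consists of the sites of $\xi$ not covered by a site of $A_j(\xi)$.

Note that $A_j(\xi)\subset B_j(\xi)$. Given a word $\sigma\in\{A,B\}^m$, set $\eta^0=\eta$ and obtain $\eta^{j+1}$ from $\eta^j$ by rule $\sigma_j$ at stage $j$. When discussing an allowed flip at $y$, we call a site excited if it belongs to $\eta\cup y$.

**Lemma 3.** *Suppose an allowed flip at $y$ changes whether $x\in\eta^j$. Then there is a totally ordered set $Z$ of excited sites, with top $x$, containing $y$ and a parent of $y$, such that*
$$|Z|=j+2+t,\qquad \ell(Z)\le(2+t)2^{j-1},\qquad 0\le t\le j .$$
*Its gaps are at most $\max(1,2^{j-1})$. If $t=0$ and $\ell(Z)=2^j$, then $Z$, marked at $y$, is a ladder of type $\sigma_0\dots\sigma_{j-1}$.*

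*Proof.* Call such a set a *certificate* of order $j$. For $j=0$, take $y$ and an excited parent. Assume the result at order $j$, and suppose the membership of $x$ in $\eta^{j+1}$ changes.

*Case 1: the membership of $x$ in $\eta^j$ changes.* Take its certificate $Z$. If $t\ge1$, then $Z$ is already a certificate of order $j+1$, with strict inequality for its length.

If $t=0$, the bottom $b$ of $Z$ covers $x$ at stage $j$. Consider the configuration in which $x\in\eta^{j+1}$. There $b$ is excited, but $b\notin\eta^j$ under rule A and $b\notin A_j(\eta^j)$ under rule B. So some excited site lies below $b$, at distance less than $2^j$ under rule A and at most $2^j$ under rule B. Add it to $Z$. Length $2^{j+1}$ is reached only under rule B, by choice B applied to a ladder.

*Case 2: $x\in\eta^j$ both before and after.* Under rule A, some site covering $x$ changes its membership in $\eta^j$. Add $x$ above its certificate. Length $2^{j+1}$ with $t=0$ is reached only by choice A applied to a ladder.

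Under rule B, some site covering $x$ changes its membership in $A_j(\eta^j)$. By what we have proved for rule A, that site has a certificate of order $j+1$. Adding $x$ gives one with $t\ge1$. ∎

For $j<m$, let $P(U_j)$ be the fraction of words $\sigma$ for which $U_j\subset\eta^j$.

**Lemma 4.** *Let $\Psi=\sum_{j<m}\sum_{U_j}w(U_j)P(U_j)$, with scalar or vector coefficients bounded by $w_*$. Then*
$$\mathcal E(\Psi)\le W\sum_{j<m}\|w(U_j)\|_*^2+o(w_*^2W).$$

*Proof.* If a flip changes whether $U_j\subset\eta^j$, some site of $U_j$ has a certificate $Z$. Let $Z$ and $U_j$ share $v+1$ sites. Gaps in $U_j$ are at least $2^j$, so $v2^j\le\ell(Z)$ and $v\le1+t/2$.

The union $U_j\cup Z$ is connected and has $m+1+u$ sites, where $u=1+t-v\ge t/2$. By (2),
$$\ell(U_j\cup Z\cup0)\le k+(1+t/2-v)2^j\le k+ur .$$
By (3), the unions with $u\ge1$ have total weight $O(Wd^{-\beta})$.

If $u=0$, then $t=0$, $v=1$ and $\ell(Z)=2^j$. So $Z$ is a ladder from $a_{j+1}$ to $a_j$, and the union is a saddle. Its type agrees with $\sigma$ for a fraction $2^{-j}$ of words.

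Thus $\chi_y|\nabla_y\Psi|$ is bounded by a sum of terms $n_{(U_j\cup Z)\setminus y}$, with coefficient $2^{-j}|w(U_j)|$ for saddles and $O(w_*)$ for the other unions. Apply Lemma 1 to each size of set, and combine the sizes by the triangle inequality. By (4), the saddles contribute
$$(1+o(1))\,c^{m+1}\sum_j\sum_{U_j}2^j\Lambda_j\,4^{-j}|w(U_j)|^2=(1+o(1))\,W\sum_j\|w(U_j)\|_*^2 .$$
The remaining terms contribute $o(w_*^2W)$. ∎

Call a chain $U_0\subset\eta$ *isolated* if no other excited site lies within distance $r$ of it. Under either rule, stage $j<m$ then removes exactly $a_j$ from the chain. Hence $\eta^j\cap U_0=U_j$, and $P(U_j)=1$ for every $j<m$.

Except inside $P$, we use the word $\sigma=B\dots B$ from now on. A site removed at stage $j$ is then covered by a site of $\eta^{j+1}$.

### B. Persistence and relaxation times

Let $N$ be the indicator that some site $x\le0$ either lies in $\eta^{m-1}$ within distance $r-2$ of the origin, or lies in $\eta^m$ within distance $r-1$. Lemma 3 and (3) give $\mathcal E(N)=O(W(d^{-1}+d^{-\beta}))$. Set
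$$g=N+\frac1m\sum_{j<m}\sum_{U_j}P(U_j).$$
By Lemma 4, $\mathcal E(g)\le(1+o(1))W/m$. Also $\langle g\rangle=O(cd^{r-1}+c^2d^k)=o(1)$.

Suppose $n_0=1$ and $N=0$. Starting from the origin, move to a surviving covering site whenever the current site is removed. After stages $0,\dots,m-2$ we reach a site of $\eta^{m-1}$ within distance $r-1$.

Since $N=0$, every one of these moves occurred and had maximal length, and one more occurs at stage $m-1$. We have found $m+1$ excited sites with $\ell\le k$. Outside an event of probability $O(W(d^{-1}+d^{-\beta}))$, they form an isolated chain, and then $g\ge1$. Hence the event $\{n_0=1,\ g<1\}$ has probability $o(W)$.

Take $h=(1-n_0)\max(1-g,0)$. For $y\ne0$ we have $|\nabla_yh|\le|\nabla_yg|$, while
$$|\nabla_0h|\le|\nabla_0g|+\mathbf 1[g(\eta\cup0)<1].$$
So $\langle h\rangle\to1$ and $\mathcal E(h)\le(1+o(1))W/m$. By (1), $\tau\ge(1-o(1))m/W$.

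Finally, $\mathbf 1[0\in\eta^m]$ has variance $\sim c$. By Lemma 3 its Dirichlet form is $O(c^{m+2}d^{2r})$. This matches (8) and completes the proof of Theorem 1.

### C. Anchoring the probe

We now assign to the probe a position that rarely changes. For a probe at $z$, define states $G_j$, each consisting of a site $z_j$ and a flag. Start from $G_1=(z,\text{free})$.

For $1\le j<m$, the *candidates* are the sites of $\eta^j$ within distance $2^j-3$ of $z_j$, and the sites of $\eta^{j+1}$ within distance $2^j-1$ of $z_j$. If there is a candidate, $G_{j+1}$ is the lexicographically first one, flagged as anchored. Otherwise $G_{j+1}=G_j$. Thus $z$ is joined to $z_j$ by a path through excited sites, with increments less than $2^{j-1}$.

A *move* is an allowed flip or a probe hop. For a hop, $z$ denotes its upper end. A *witness of order $j$* for a move is a set $Z$ of excited sites with
$$|Z|=j+1+t,\qquad \ell(Z\cup z)\le2^j-1+t2^{j-1},\qquad t\ge0 .$$
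It must contain the flipped site and one of its parents, or both ends of the hop. Its *slack* is $2^j-1-\ell(Z\cup z)$ if $t=0$, and infinite otherwise.

**Lemma 5.** *Every move that changes $G_j$ has a witness of order $j$ and bounded size. For a flip, its slack is at least 2. For a hop, zero slack occurs only if the witness is totally ordered, with gaps $1,2,\dots,2^{j-1}$ from the top and the hop across the first gap.*

*Proof.* Only hops change $G_1$, and the two ends of the hop form the witness. Assume the result for $j$, and consider a move that changes $G_{j+1}$.

*Case 1: $G_j$ is unchanged.* The move is a flip that changes the candidacy of some site $x$. Take its certificate from Lemma 3. Extend the path from $z$ to $z_j$ by $x$, erase loops, and stop on first meeting the certificate. Add the intermediate sites of the path, whose number we call $i$.

If the change is in $\eta^j$, then $j\ge2$ and the increments of the path are at most $2^j-3$. We obtain $j+2+t+i$ sites with
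$$\ell(Z\cup z)\le2^{j+1}-3+(t+i)2^j .$$
If the change is in $\eta^{j+1}$, we obtain $j+2+(1+t+i)$ sites with
$$\ell(Z\cup z)\le2^{j+1}-1+(1+t+i)2^j .$$
Both are witnesses of order $j+1$ with slack at least 2.

*Case 2: $G_j$ changes.* Take the witness $Z$ of order $j$. If $t\ge1$, then $j\ge2$, and $Z$ is a witness of order $j+1$ with slack at least $2^{j-1}\ge2$. If $t=0$ and another excited site lies at distance less than $2^j$ from $Z\cup z$, add that site. This gives a witness of order $j+1$ with larger slack.

Suppose neither applies. Then, both before and after the move, $z_j\in Z\cup z$ and all candidates lie in $Z$. The lexicographically first site $b$ of $Z$ is not the flipped site. No excited site covers it before stage $j$, so $b\in\eta^j$ both before and after.

If the slack were at least 2, then $b$ would be the first candidate both times, and $G_{j+1}$ would not change. So the move is a hop. For the same reason, $b\notin\eta^{j+1}$. Add an excited site that covers $b$ at stage $j$. The slack does not decrease, and it is zero only if it was zero and the new gap is exactly $2^j$. ∎

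### D. Diffusion constant

By Lemma 5 and (3), the flips that change $G_m$ have witnesses of total weight
$$O\big(W(d^{-2}+d^{-\beta})\big).\tag{11}$$
There are no such flips when $m=1$. The hops that change $G_m$ have witnesses of total weight $O(W(d^{-1}+d^{-\beta}))$, except for hops across the top bond of an isolated chain. In that exceptional case neither end has a candidate at any stage, so both ends are free.

Put $\lambda_j=1/[(2^j-1)R]$ and define
$$\Phi=\sum_{j=1}^{m-1}\sum_{U_j}\lambda_ja_jP(U_j)+\frac1R\sum_{U_0}e\,[P(U_0+e)-P(U_0)]+\sum_Vw(V)P(V).$$
Here $e=-a_1$, and $V$ ranges over the distinct translated tails $U_1+e$, with $w(V)=\sum_{j=1}^{m-1}\lambda_j(a_j-a_1)$. The function $P$ of a translated tail is defined as for the tail itself.

The proof of Lemma 4 applies to all these terms. The terms $P(U_0+e)$ produce one further class of saddles, distinct from the others. The terms $P(V)$ produce sets of total weight $O(W/d)$, since $\ell(V)=k-1$. All coefficients are $O(1/R)$, and $|a_j|^2=2^j-1$. Therefore
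$$\mathcal E(\Phi)\le(1+o(1))\frac W{R^2}\Big(2+\sum_{j=1}^{m-1}\frac1{2^j-1}\Big).\tag{12}$$

On an isolated chain, the values seen from the two ends of the top bond are
$$\Phi(\eta)=\sum_{j=1}^{m-1}\lambda_ja_j-\frac eR,\qquad \Phi(\eta-a_1)=\frac eR+\sum_{j=1}^{m-1}\lambda_j(a_j-a_1).$$
Project $\Phi$ onto a ball of fixed radius containing all these values. This makes it bounded and does not increase $\mathcal E(\Phi)$.

Our trial function is $F_z=z_m$ if the probe is anchored, and $F_z=z+\Phi(\eta-z)$ if it is free. It is local and translation covariant, and $F_z-z$ is bounded.

A flip that preserves $G_m$ changes $F_0$ by at most $|\nabla_y\Phi|$. A hop that preserves $G_m$ has both ends anchored at the same site, and contributes nothing. Across the top bond of an isolated chain,
$$F_0-F_{a_1}=e\Big(1-\frac2R-\sum_{j=1}^{m-1}\lambda_j\Big)=\frac e{\nu R}.$$
These chains have total weight $W$. Inserting $F$ in (1), and using (11), (12) and $\nu R=O(1)$, we obtain
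$$dD\le(1+o(1))\frac WR+O\big(W(d^{-2}+d^{-\beta})\big).\tag{13}$$
The last term is absent for $m=1$. It is $o(W/R)$ when $\nu\ge1/(2d)$ and $\nu d^\beta\to\infty$. This completes the proof of Theorem 2.

For Theorem 3, take $\nu=1/(2d)$ and $\beta\le1$. Equation (13) gives $dD=O(Wd^{-\beta})$. A second bound follows from the trial function $F_z=z_{m-1}$. By Lemma 5, hops contribute $O(\nu W')$ and flips contribute $O(W'(d^{-2}+cd^{r/2}))$. For $m\ge2$ we have $cd^{r/2}\le d^{-1}$, so
$$dD=O(\nu W')=O(\nu Wd^\beta).$$
These two bounds match (10). Together with Theorem 1, they prove Theorem 3.

## VI. Discussion

Decoupling in the East model does not fade away with increasing dimension. For either probe, there is no dimension above which $D\tau$ stays within a $d$-independent factor of a temperature-independent value, even if one considers only $c<1/d$. This establishes a large-$d$ form of the conjecture of [7] and gives the size of the violation.

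The results also bear on how simulations are read. For the probe of [7], the local exponent $\omega$ takes the values $1/(m+1)$, $-1/(m+1)$ and $0$ in successive temperature windows. A fitted exponent must therefore depend on the fitting range at large $d$, and a small fitted value does not imply that the SER has been restored. The choice of relaxation time matters too, since $\tau$ exceeds $\tau_{\rm rel}$ by a factor of order $d$.

Our limit is $d\to\infty$ at fixed $\alpha$, with $\alpha$ not a power of two. We have not treated $T\to0$ at fixed $d$. Nor do our error estimates show that dimensions $d\le10$ are already in the asymptotic regime.
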